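\documentclass{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the polynomial-to-exponential transition\\ in $3$-uniform Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g_3(s)$ be the largest number of edges in an iterated blowup of a triple on $s$ vertices. Erd\H os and Hajnal conjectured in 1972 that the Ramsey number $r_3(s,e;t)$, which is polynomial in $t$ for $e\le g_3(s)$, becomes exponential in a power of $t$ at $e=g_3(s)+1$. Ascoli, He, and Yu confirmed this with the bound $2^{\Omega(t^{2/3})}$, by means of a long, computer-assisted proof of an exact Tur\'an-type theorem. We prove a slightly stronger Tur\'an-type theorem by a short averaging argument, and so recover their bound for all $s$. The argument needs no computer and treats every number of vertices in the same way.
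\end{abstract}

\section{Introduction}

The off-diagonal Ramsey problem for $k$-uniform hypergraphs ($k$-graphs) asks how many vertices force a red clique of fixed size or a large blue clique. Erd\H os and Hajnal~\cite{EH72} refined the problem by asking only for a prescribed number of red edges on a small set.

\begin{definition}
We write $r_k(s,e;t)$ for the least $N$ with the following property: however the $k$-subsets of an $N$-set are colored red and blue, some $s$ vertices span at least $e$ red edges or some $t$ vertices span only blue edges.
\end{definition}

Let $g_k(n)$ be the largest number of edges in an $n$-vertex iterated blowup of a $k$-edge. We only need the function $g=g_3$, which is given by $g(0)=g(1)=g(2)=0$ and
\[
g(n)=\max\{abc+g(a)+g(b)+g(c) : a+b+c=n,\ a,b,c\ge1\}\qquad(n\ge3).
\]
Erd\H os and Hajnal proved that $r_k(s,g_k(s);t)$ is at most polynomial in $t$, and predicted that this is the exact threshold.

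\begin{conj}[Erd\H os and Hajnal~\cite{EH72}]\label{conj:EH}
If $s>k\ge3$ are fixed, then $r_k(s,g_k(s)+1;t)\ge2^{t^{\Omega(1)}}$.
\end{conj}

Conlon, Fox, and Sudakov~\cite{CFS} verified the conjecture for $k=3$ and infinitely many $s$, and Mubayi and Razborov~\cite{MR21} verified it whenever $k\ge4$. The remaining cases were settled in 2025 by the following theorem.

\begin{thm}[Ascoli, He, and Yu~\cite{AHY}]\label{thm:main}
If $s>3$, then $r_3(s,g_3(s)+1;t)\ge2^{\Omega(t^{2/3})}$.
\end{thm}

Ascoli, He, and Yu combined a construction of Conlon, Fox, Gunby, He, Mubayi, Suk, Verstra\"ete, and Yu~\cite{CFG+Y} with a new extremal theorem: an edge coloring of $K_n$ with tripartite color classes has at most $g(n)$ monochromatic triangles. Almost all of the difficulty lies in the extremal theorem. Its proof in~\cite{AHY} is a stability analysis based on random tournaments, which treats $n\in\{13,14,16,17\}$ by hand, the other $n\le699$ by computer, and $n\ge700$ by explicit estimates. We know of no other proof. Gishboliner, Hajebi, and Li~\cite{GHL} have since characterized the $3$-graphs with polynomial off-diagonal Ramsey number, but their characterization does not give Theorem~\ref{thm:main}, because a superpolynomial Ramsey number may be only quasipolynomial~\cite{CHNP}.

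In this paper we give a short proof of the extremal theorem, under a weaker hypothesis.

\begin{definition}
Let $\chi$ be an edge coloring of a complete graph, with any number of colors, and let $N_c(v)=\{x:\chi(vx)=c\}$. We call $\chi$ \emph{locally bipartite} if, for every vertex $v$ and color $c$, the set $N_c(v)$ can be divided into two sets, neither of which contains an edge of color $c$.
\end{definition}

A coloring with tripartite color classes is locally bipartite, and so is any restriction of a locally bipartite coloring to a subset of the vertices.

\begin{thm}\label{thm:triangles}
Every locally bipartite coloring of $K_n$ has at most $g(n)$ monochromatic triangles.
\end{thm}

As observed in~\cite{AHY}, such a bound implies that an $n$-vertex $3$-graph whose tight components are tripartite has at most $g(n)$ edges. Indeed, one colors each pair by the tight component covering it, and gives each uncovered pair a color of its own.

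We use no result of~\cite{AHY}. For completeness, Appendix~\ref{sec:construction} includes a proof of the construction from~\cite{CFG+Y}, so the only outside tools are the inequalities of Hoeffding and Suen.

\section{Proof Outline}\label{sec:outline}

We keep the reduction of Theorem~\ref{thm:main} to a coloring problem from~\cite{AHY}, as well as the induction on $n$ and the division of each color neighborhood into two sides. The rest of the proof has two steps. First, we find a vertex whose link alone bounds the total number of monochromatic triangles. Second, we show that the bound obtained from any link is at most $g(n)$. In this section we give the reduction, record two facts about $g$, and state the two steps precisely.

\subsection{Reduction to the coloring problem}

The following statement is what the proof of~\cite[Theorem 2.1]{CFG+Y} provides.

\begin{thm}[\cite{CFG+Y}]\label{thm:construction}
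For all large $t$, there are $N\ge2^{\Omega(t^{2/3})}$ and an edge coloring of $K_N$ with tripartite color classes in which every set of $t$ vertices contains a monochromatic triangle.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorem~\ref{thm:triangles}]
Take the coloring from Theorem~\ref{thm:construction}. Color a triple red if it is a monochromatic triangle, and blue otherwise. There is no blue clique on $t$ vertices, and by Theorem~\ref{thm:triangles} any $s$ vertices span at most $g(s)$ red triples. Hence $r_3(s,g(s)+1;t)>N$.
\end{proof}

\subsection{Estimates on \texorpdfstring{$g$}{g}}

The following elementary facts are all that we need about $g$. In particular, we never need to know which partition attains the maximum in its definition.

\begin{lemma}\label{lem:g}
For all nonnegative integers $a,b,c,n$, we have:
\begin{enumerate}[(a)]
\item $abc+g(a)+g(b)+g(c)\le g(a+b+c)$.
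\item $\frac14\binom n3\le g(n)\le\frac14\binom{n+1}3=\frac{n^3-n}{24}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For positive $a,b,c$, part (a) holds by definition. It remains to show $g(a)+g(b)\le g(a+b)$ for $a\ge b\ge0$, and we induct on $a+b$. If $a\le2$, the left side is zero. Otherwise let $a=a_1+a_2+a_3$ attain the maximum defining $g(a)$. Then
\[
g(a+b)\ge a_1a_2a_3+g(a_1+b)+g(a_2)+g(a_3)\ge g(a)+g(b).
\]

We prove (b) by induction on $n$, the cases $n\le2$ being clear. The upper bound follows from
\[
(a+b+c)^3-a^3-b^3-c^3=3(a+b)(b+c)(c+a)\ge24abc.
\]
For the lower bound, put each of $n$ points independently into one of three parts, chosen uniformly, and call the part sizes $a,b,c$. The quantity $abc+\frac14\big(\binom a3+\binom b3+\binom c3\big)$ has mean $(\frac29+\frac1{36})\binom n3=\frac14\binom n3$, and it equals its mean when one part contains every point. It is therefore at least $\frac14\binom n3$ for some outcome with $a,b,c<n$. Now apply (a) and the induction hypothesis.
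\end{proof}

\subsection{From colorings to links}

\begin{definition}\label{def:value}
A \emph{paired partition} of a finite set $V$ is a finite list of pairs $(A_i,B_i)$, where the sets $A_i,B_i$ are pairwise disjoint, possibly empty, and have union $V$. These sets are the \emph{classes}, $A_i$ and $B_i$ are \emph{partners}, and $A_i\cup B_i$ is a \emph{block}. We write $a_i=|A_i|$ and $b_i=|B_i|$. An unordered pair of vertices is \emph{split} if its vertices lie in different blocks. For a function $f:V\to[0,\infty)$, put
\[
S(f)=\frac12\sum_{xy\text{ split}}\max\big(f(x),f(y)\big).
\]

A graph $L$ on $V$ \emph{respects} the paired partition if each of its edges joins two partner classes. A \emph{gap} of $L$ is a pair of nonadjacent vertices lying in two partner classes. If $d$ is the degree function of $L$ and $\gamma_i$ is the number of gaps between $A_i$ and $B_i$, then the \emph{value} of $L$ is
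\[
\Lambda(L)=\sum_i\Big(g(a_i)+g(b_i)+\frac{a_i+b_i}{8}\,\gamma_i\Big)+S(d).
\]
\end{definition}

Let $\chi$ be a locally bipartite coloring with vertex set $V$. Each vertex $v$ gives a paired partition of $V$. It consists of the pair $(\{v\},\varnothing)$ and, for each color $c$ at $v$, a fixed division of $N_c(v)$ into two sets containing no edge of color $c$. The \emph{link} $L_v$ is the graph on $V$ in which $xy$ is an edge when $vxy$ is a monochromatic triangle. It respects the paired partition of $v$, and in particular it is bipartite. Gaps and the value of $L_v$ always refer to this paired partition.

We can now state the two steps, which are proved in Sections~\ref{sec:root} and~\ref{sec:link}.

\begin{lemma}\label{lem:root}
Let $n\ge1$, and suppose that Theorem~\ref{thm:triangles} holds for fewer than $n$ vertices. Then every locally bipartite coloring of $K_n$ has a vertex $v$ such that the total number of monochromatic triangles is at most $\Lambda(L_v)$.
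\end{lemma}

\begin{lemma}\label{lem:link}
Let $L$ be a graph respecting a paired partition of $V$, one of whose pairs has the form $(\{v\},\varnothing)$. Then $\Lambda(L)\le g(|V|)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
We induct on $n$, the case $n=0$ being trivial. For the vertex $v$ given by Lemma~\ref{lem:root}, the number of monochromatic triangles is at most $\Lambda(L_v)$, which is at most $g(n)$ by Lemma~\ref{lem:link}.
\end{proof}

\section{Induction step}\label{sec:root}

In this section we prove Lemma~\ref{lem:root}. Every vertex $v$ gives the desired bound up to an error term, and we show that the error terms have nonpositive sum. Comparing a configuration with one built from a single neighborhood is in the spirit of Zykov symmetrization~\cite{Zykov}. Averaging over a pivot vertex and accounting for the errors one triple at a time is familiar from the work of Ailon, Charikar, and Newman~\cite{ACN} on clustering.

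\begin{proof}[Proof of Lemma~\ref{lem:root}]
In this proof, \emph{triangle} means monochromatic triangle. Let $T$ be the number of triangles, and let $\kappa(xy)$ be the number of triangles containing the pair $xy$.

Fix a vertex $v$ and its paired partition. The degrees in $L_v$ are $d(v)=0$ and $d(x)=\kappa(vx)$ for $x\ne v$. Every class has fewer than $n$ vertices, so at most $\sum_i(g(a_i)+g(b_i))$ triangles lie inside a class. A triangle that does not lie inside a block contains at least two split pairs, so there are at most $\frac12\sum_{xy\text{ split}}\kappa(xy)$ such triangles.

Let $T'$ be the number of remaining triangles. Each of them lies in a block $N_c(v)$, with one vertex $x$ in one class and two vertices $y,y'$ in the partner class. Since $\chi(yy')\ne c$, the triangle does not have color $c$, so both $xy$ and $xy'$ are gaps of $L_v$. We use this in two ways. First,
\begin{equation}\label{eq:first}
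T'\le\frac12\sum_{xy\text{ gap}}\kappa(xy).
\end{equation}
Second, let $\gamma(x)$ be the number of gaps containing $x$. For a given $x$, the possible pairs $yy'$ are edges of the bipartite graph $L_x$ inside a set of $\gamma(x)$ vertices, so there are at most $\gamma(x)^2/4$ of them. Hence
\begin{equation}\label{eq:second}
T'\le\frac14\sum_x\gamma(x)^2=\frac14\sum_{xy\text{ gap}}\big(\gamma(x)+\gamma(y)\big)
=\frac14\sum_i(a_i+b_i)\gamma_i-\frac14\sum_{xy\text{ gap}}\big(d(x)+d(y)\big),
\end{equation}
where we used that $\gamma(x)=b_i-d(x)$ for $x\in A_i$ and $\gamma(y)=a_i-d(y)$ for $y\in B_i$.

Bound $T'$ by the average of \eqref{eq:first} and \eqref{eq:second}, and add the other two kinds of triangles. A split pair $vx$ satisfies $\kappa(vx)=\max(d(v),d(x))$, so comparing with the definition of $\Lambda$ gives
\begin{equation}\label{eq:error}
T\le\Lambda(L_v)+\sum_{\{x,y\}\subseteq V\setminus\{v\}}\eps_v(xy),
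\end{equation}
where
\[
\eps_v(xy)=\begin{cases}
\frac12\big(\kappa(xy)-\max(\kappa(vx),\kappa(vy))\big)&\text{if }\chi(vx)\ne\chi(vy),\\[2pt]
\frac18\big(2\kappa(xy)-\kappa(vx)-\kappa(vy)\big)&\text{if $xy$ is a gap of $L_v$},\\[2pt]
0&\text{otherwise}.
\end{cases}
\]

We claim that any three distinct vertices $x,y,z$ satisfy
\begin{equation}\label{eq:triple}
\eps_x(yz)+\eps_y(xz)+\eps_z(xy)\le0.
\end{equation}
Put $p=\kappa(xz)$, $q=\kappa(yz)$, and $r=\kappa(xy)$, and write $(u)_+=\max(u,0)$.
\begin{itemize}
\item If the three pairs have the same color, all three terms vanish.
\item If they have three different colors, the terms are at most $\frac12(q-r)$, $\frac12(p-q)$, and $\frac12(r-p)$, respectively.
\item Otherwise we may assume that $\chi(xz)=\chi(yz)\ne\chi(xy)$. Then
\[
\eps_x(yz)+\eps_y(xz)=\tfrac12\big(p+q-\max(p,r)-\max(q,r)\big)=-\tfrac12\big((r-p)_++(r-q)_+\big),
\]
while $\eps_z(xy)\le\frac18\big((r-p)_++(r-q)_+\big)$.
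\end{itemize}
This proves \eqref{eq:triple}. Summing \eqref{eq:error} over $v$ and grouping the error terms by triples, we obtain $nT\le\sum_v\Lambda(L_v)$, and the lemma follows.
\end{proof}

\section{The value of a link}\label{sec:link}

It remains to prove Lemma~\ref{lem:link}. Given a paired partition, let $w(x)$ be the size of the partner of the class containing $x$. This is the degree function of the graph with no gaps, and we treat that graph first.

\begin{lemma}\label{lem:nogaps}
Every paired partition of a set $V$ satisfies $\sum_i\big(g(a_i)+g(b_i)\big)+S(w)\le g(|V|)$.
\end{lemma}

\begin{proof}
We induct on the number of pairs, the empty list being trivial. Let $A$ and $B$ be the two largest classes, of sizes $a\ge b$.

Suppose first that $A$ and $B$ are partners, and let $R=V\setminus(A\cup B)$. We have $w\ge b$ on $A\cup B$ and $w\le b$ on $R$, so the pairs between $A\cup B$ and $R$ contribute exactly $\frac12(ab+ba)|R|=ab|R|$ to $S(w)$. By induction, the left side is at most $g(a)+g(b)+ab|R|+g(|R|)$. This is at most $g(|V|)$ by Lemma~\ref{lem:g}(a).

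Otherwise let $A'$ and $B'$ be the partners of $A$ and $B$, of sizes $a',b'\le b$. Replace the pairs $(A,A')$ and $(B,B')$ by $(A,B)$ and $(A',B')$. By the first case, it suffices to show that this does not decrease $2S(w)$. Only pairs of vertices meeting these four classes are affected. Before the change, the pairs within the four classes contribute
\[
ab\max(a',b')+abb'+aa'b+aa'b'\le2ab(a'+b'),
\]
since $a'b'\le b\min(a',b')$. After the change they contribute exactly $2ab(a'+b')$.

Now let $y$ be a vertex outside the four classes. Put $\alpha=\max(a',w(y))$ and $\beta=\max(b',w(y))$, and note that $w(y),\alpha,\beta\le b$. The pairs joining $y$ to the four classes contribute $a\alpha+b\beta+aa'+bb'$ before the change and $2ab+a'\beta+b'\alpha$ after it. The increase is
\[
(a-b')(b-\alpha)+(b-a')(a-\beta)\ge0.\qedhere
\]
\end{proof}

We reduce the general case to this one by making each block either complete or empty at random.

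\begin{proof}[Proof of Lemma~\ref{lem:link}]
Let $\rho_i$ be the edge density of $L$ between $A_i$ and $B_i$, with $\rho_i=0$ if either class is empty. Choose independent $\xi_i\in\{0,1\}$ with $\EE\xi_i=\rho_i$, and set $w^*(x)=\xi_iw(x)$ for $x\in A_i\cup B_i$.

We claim that $S(d)\le\EE S(w^*)$. For $p,q\ge0$ and $\alpha,\beta\in[0,1]$, we have
\begin{equation}\label{eq:bilinear}
\max(\alpha p,\beta q)=\alpha p+\beta q-\min(\alpha p,\beta q)\le\alpha p+\beta q-\alpha\beta\min(p,q),
\end{equation}
with equality when $\alpha,\beta\in\{0,1\}$. Let $P$ and $Q$ be nonempty classes in distinct blocks $i$ and $j$, and let $p$ and $q$ be the sizes of their partners. The degrees in $P$ lie in $[0,p]$ and have mean $\rho_ip$, and those in $Q$ lie in $[0,q]$ and have mean $\rho_jq$. The right side of \eqref{eq:bilinear} is affine in each of $\alpha$ and $\beta$, so the mean of $\max(d(x),d(y))$ over $P\times Q$ is at most
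\[
\rho_ip+\rho_jq-\rho_i\rho_j\min(p,q)=\EE\max(\xi_ip,\xi_jq).
\]
Multiplying by $\frac12|P||Q|$ and summing over all such $\{P,Q\}$ proves the claim.

Since also $\gamma_i=\EE[(1-\xi_i)a_ib_i]$, we may fix an outcome for which
\begin{equation}\label{eq:outcome}
\Lambda(L)\le\sum_i\Big(g(a_i)+g(b_i)+(1-\xi_i)\frac{a_ib_i(a_i+b_i)}8\Big)+S(w^*).
\end{equation}
Let $Z$ be the union of the blocks with $\xi_i=0$. One of these is the block $\{v\}$, whose term in the sum is zero. By Lemma~\ref{lem:g}(b), the term of any other such block, of size $n_i=a_i+b_i$, is at most
\[
\frac{a_i^3-a_i}{24}+\frac{b_i^3-b_i}{24}+\frac{a_ib_i(a_i+b_i)}8=\frac{n_i^3-n_i}{24}.
\]
These sizes $n_i$ add up to $|Z|-1$. Using Lemma~\ref{lem:g}(b) again, the terms with $\xi_i=0$ therefore add up to at most
\[
\frac{(|Z|-1)^3-(|Z|-1)}{24}=\frac14\binom{|Z|}3\le g(|Z|).
\]
Finally, replace all the pairs with $\xi_i=0$ by the single pair $(Z,\varnothing)$. The function $w$ of the new paired partition is exactly $w^*$, and $S(w^*)$ is unchanged because $w^*$ vanishes on $Z$. So the right side of \eqref{eq:outcome} is at most the left side of Lemma~\ref{lem:nogaps} for the new paired partition, and hence at most $g(|V|)$.
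\end{proof}

\section{Concluding Remarks}

The exponent $2/3$ in Theorem~\ref{thm:main} comes entirely from Theorem~\ref{thm:construction}, and we have not improved it. Ascoli, He, and Yu~\cite{AHY} conjecture that it can be raised to $1$. By Theorem~\ref{thm:triangles}, it would be enough to color $K_N$, with $N=2^{\Omega(t)}$, so that every $t$ vertices contain a monochromatic triangle and every $s$ vertices induce a locally bipartite coloring. The color classes need not be tripartite.

Ascoli, He, and Yu also proved, for $k\ge7$, that a coloring of $K_n$ with $k$-partite color classes has at most $g_k(n)$ monochromatic copies of $K_k$, and they conjectured the same for $k\in\{4,5,6\}$. We have considered only $k=3$. It would be interesting to know whether Lemmas~\ref{lem:root} and~\ref{lem:link} have analogues in which each block consists of $k-1$ classes.

\appendix
\section{Proof of Theorem~\ref{thm:construction}}\label{sec:construction}

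The construction and its analysis are, up to small changes, those of~\cite{CFG+Y}. We use Suen's inequality in the form proved by Janson~\cite{Janson}. Let $(E_j)$ be a finite family of events, and let $\sim$ be a graph on the indices such that any two disjoint subfamilies with no edge between them are independent. Put
\[
\mu=\sum_j\Pr[E_j],\qquad \Delta=\sum_{\{j,j'\}:\,j\sim j'}\Pr[E_j\cap E_{j'}],\qquad \delta=\max_j\sum_{j':\,j'\sim j}\Pr[E_{j'}].
\]
Then the probability that no $E_j$ occurs is at most $\exp(-\mu+\Delta e^{2\delta})$.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $\ell=\lfloor t^{2/3}\rfloor$ and $N=\lfloor e^{\ell/200}\rfloor$. Give each of $N$ vertices an independent uniform string in $\{1,2,3\}^\ell$. Three strings are pairwise different in a given coordinate with probability $2/9$. By Hoeffding's inequality, they have fewer than $\ell/9$ such coordinates with probability at most $e^{-2\ell/81}$. As $N^3e^{-2\ell/81}<1$, we may fix the strings so that every triple has at least $\ell/9$ such coordinates.

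Let each edge choose a coordinate $i\in\{1,\dots,\ell\}$ uniformly and independently. The edge receives color $i$ if the strings of its endpoints differ in coordinate $i$, and otherwise it receives a color used nowhere else. Every color class is tripartite, since color $i$ is properly $3$-colored by the $i$th coordinate and the other classes are single edges.

Fix $t$ vertices. For each triple among them, consider the event that it is monochromatic, and call two triples adjacent if they share an edge. Each event has probability between $\ell^{-2}/9$ and $\ell^{-2}$. Two adjacent events both occur with probability at most $\ell^{-4}$, because five edges must choose the same coordinate. Thus
\[
\mu\ge\binom t3\frac1{9\ell^2}=\Big(\frac1{54}-o(1)\Big)t^{5/3},\qquad \Delta\le\frac{t^4}{\ell^4}=O(t^{4/3}),\qquad \delta\le\frac{3t}{\ell^2}=o(1).
\]
For large $t$, the fixed set therefore has no monochromatic triangle with probability at most $\exp(-t^{5/3}/60)$. There are at most $N^t\le\exp(t^{5/3}/200)$ sets of $t$ vertices, so with positive probability each of them contains a monochromatic triangle.
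\end{proof}

\begin{thebibliography}{10}

\bibitem{ACN} N. Ailon, M. Charikar, and A. Newman, Aggregating inconsistent information: ranking and clustering, \emph{J. ACM} \textbf{55} (2008), Article 23.

\bibitem{AHY} R. Ascoli, X. He, and H.-H. H. Yu, Polynomial-to-exponential transition in $3$-uniform Ramsey numbers, arXiv:2507.09434 (2025).

\bibitem{CFG+Y} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk, J. Verstra\"ete, and H.-H. H. Yu, When are off-diagonal hypergraph Ramsey numbers polynomial?, \emph{Proc. Amer. Math. Soc.} (2025); arXiv:2411.13812.

\bibitem{CFS} D. Conlon, J. Fox, and B. Sudakov, Hypergraph Ramsey numbers, \emph{J. Amer. Math. Soc.} \textbf{23} (2010), 247--266.

\bibitem{CHNP} D. Conlon, X. He, J. Nie, and L. Post, New bounds for off-diagonal hypergraph Ramsey numbers, arXiv:2610.14829 (2026).

\bibitem{EH72} P. Erd\H os and A. Hajnal, On Ramsey like theorems. Problems and results, in \emph{Combinatorics (Proc. Conf. Combinatorial Math., Oxford, 1972)}, 123--140.

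\bibitem{GHL} L. Gishboliner, S. Hajebi, and X. Li, Off-diagonal Ramsey numbers of $3$-graphs, arXiv:2610.32644 (2026).

\bibitem{Janson} S. Janson, New versions of Suen's correlation inequality, \emph{Random Structures Algorithms} \textbf{13} (1998), 467--483.

\bibitem{MR21} D. Mubayi and A. Razborov, Polynomial to exponential transition in Ramsey theory, \emph{Proc. Lond. Math. Soc.} \textbf{122} (2021), 69--92.

\bibitem{Zykov} A. A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} \textbf{24} (1949), 163--188.

\end{thebibliography}

\end{document}
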